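# Bounded time derivatives in the $p$-parabolic obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindqvist proved that the solution of the obstacle problem for $u_t=\Delta_pu$ satisfies $u_t\in L^{p/(p-1)}_{\rm loc}$ when $p\ge2$ and the obstacle $\psi$ has two derivatives. We prove that $u_t\in L^\infty_{\rm loc}$ for every $1<p<\infty$, assuming only that $\psi$ is continuous and $\psi_t\in L^\infty_{\rm loc}$. The estimate is local, requires no spatial derivatives of the obstacle, and holds for operators with measurable coefficients. The conclusion cannot be improved to continuity of $u_t$. For $1<p<2$ the estimate appears to be new even without an obstacle.

## 1. Introduction

Let $1<p<\infty$, let $\Omega\subset\mathbb R^n$ be open, and put $\Omega_T=\Omega\times(0,T)$. Let $A(x,\xi)$ be measurable in $x$, with $A(x,0)=0$ and

$$
\begin{aligned}
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')&\ge\Lambda^{-1}(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2,\\
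|A(x,\xi)-A(x,\xi')|&\le\Lambda(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|
\end{aligned}\tag{1.1}
$$

for $\xi\ne\xi'$. The model is $A=|\xi|^{p-2}\xi$, for which $\operatorname{div}A(x,\nabla u)=\Delta_pu$.

Given $\psi\in C(\Omega_T)$, we say that $u$ **solves the obstacle problem** if $u\in C(\Omega_T)$, $\nabla u\in L^p_{\rm loc}$, $u\ge\psi$, and the distribution

$$u_t-\operatorname{div}A(x,\nabla u)$$

is nonnegative and vanishes in $\{u>\psi\}$. This distribution is then a Radon measure supported in $\Xi=\{u=\psi\}$. No boundary values are prescribed. The variational solution considered in [12] is a solution in this sense.

### Previous results

Lindqvist [12] treated the $p$-Laplacian with $p\ge2$, with $\psi\in C(\overline{\Omega_T})\cap W^{2,p}(\Omega_T)$ and $u=\psi$ on the parabolic boundary. He proved that $u_t\in L^{p/(p-1)}_{\rm loc}$, with $u_t=\psi_t$ on $\Xi$ and $u_t=\Delta_pu$ elsewhere. He suggested that $u_t\in L^2_{\rm loc}$ and that the result should extend to $p>2n/(n+2)$. He also pointed out the difficulty of treating more general operators.

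Andersson, Lindgren and Shahgholian [1] bounded $u_t$ by comparison under global assumptions: the obstacle and the lateral data are Lipschitz in time, and the initial datum has bounded $p$-Laplacian. In their local theorem on growth at the free boundary, boundedness of $u_t$ is a hypothesis. Kuusi, Mingione and Nyström [9] transferred joint space-time regularity from $\psi$ to $u$ in intrinsic parabolic geometries. For the heat equation with a thin obstacle, Petrosyan and Zeller [15] proved local boundedness of $u_t$.

Without an obstacle, integrability and fractional differentiability of $u_t$ are studied in [13, 6, 7]. Homogeneity gives time-Lipschitz bounds for boundary value problems with time-independent data; see [2] and, for a recent result in the singular range, [16]. The best interior result known to me is due to Lee, Lian, Yun and Zhang [10]: solutions of $u_t=\Delta_pu$ have $u_t\in L^\infty_{\rm loc}$ when $p>2$. Lee and Yun [11] proved the analogue for the normalized $p$-Laplacian. Both proofs use Bernstein's method, which differentiates the equation in $x$ and requires a bound on $\nabla u$. Neither paper covers $u_t=\Delta_pu$ for $p<2$, measurable coefficients, or obstacles.

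### New results

For $Q=B_R(x_0)\times(t_0-S,t_0)$, write $\lambda Q=B_{\lambda R}(x_0)\times(t_0-\lambda S,t_0)$. Inequalities for derivatives are understood in distributions.

**Theorem 1.** *Let $1<p<\infty$ and let $u$ solve the obstacle problem. Let $Q\Subset\Omega_T$, $M=\operatorname{osc}_Qu$ and $L\ge0$. There is $C=C(n,p,\Lambda)$ such that*

$$
\begin{aligned}
\psi_t\le L\ \text{ in }Q\quad&\Longrightarrow\quad u_t\le L+C\Big(\frac MS+\frac{M^{p-1}}{R^p}\Big)\ \text{ in }\tfrac12Q,\\
-\psi_t\le L\ \text{ in }Q\quad&\Longrightarrow\quad -u_t\le L+C\Big(\frac MS+\frac{M^{p-1}}{R^p}\Big)\ \text{ in }\tfrac12Q.
\end{aligned}
$$

*In particular, if $\psi_t\in L^\infty_{\rm loc}(\Omega_T)$, then $u_t\in L^\infty_{\rm loc}(\Omega_T)$ and*

$$
u_t=\psi_t\ \text{ a.e. in }\Xi,\qquad u_t=\operatorname{div}A(x,\nabla u)\ \text{ in }\Omega_T\setminus\Xi .
$$

A continuous weak solution of the equation locally solves the obstacle problem with a sufficiently low constant obstacle. This gives the following extension of the interior bound in [10].

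**Corollary 2.** *For every $1<p<\infty$, a continuous weak solution of $u_t=\operatorname{div}A(x,\nabla u)$ satisfies $|u_t|\le C(M/S+M^{p-1}/R^p)$ in $\frac12Q$.*

Theorem 1 also shows that the hypothesis $u_t\in L^\infty$ in the parabolic growth theorem of [1] holds automatically in the interior.

Two examples for the $p$-Laplacian show that Theorem 1 is sharp.

* If $g$ is continuous and nondecreasing, then $u=\psi=g(t)$ is a solution. Thus the hypothesis on $\psi_t$ cannot be replaced by membership in every $L^m$ with $m<\infty$. Taking $g'=L$ on a short interval and $g'=0$ elsewhere shows that the coefficient of $L$ in the upper bound cannot be lowered.
* In $\{x_1>0\}$, the stationary real-analytic obstacle $\psi=-\frac{p-1}{p}x_1^{p/(p-1)}$ satisfies $\Delta_p\psi=-1$. The function $u=\psi+(t_*-t)_+$ is a solution, and $u_t$ jumps at $t=t_*$.

For obstacles that are not Lipschitz in time, the solution inherits the time modulus of the obstacle, up to a linear term.

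**Theorem 3.** *Let $u,Q,M$ be as in Theorem 1, and assume also $p>2n/(n+2)$. Suppose that $|\psi(x,t)-\psi(x,s)|\le\omega(|t-s|)$ in $Q$, where $\omega:[0,\infty)\to[0,\infty)$ is concave and nondecreasing. Then, in $\frac14Q$,*

$$
|u(x,t)-u(x,s)|\le\omega(|t-s|)+C\Big(\frac MS+\frac{M^{p-1}}{R^p}\Big)|t-s|,\qquad C=C(n,p,\Lambda).
$$

The restriction on $p$ comes only from an existence theorem quoted in the proof.

An obstacle in $W^{2,p}$ need not have a bounded time derivative. To cover the whole class in [12], we also prove the $L^2$ statement suggested there. This part uses only the classical energy method.

**Proposition 4.** *Let $\Omega$ be bounded and let $u$ solve the obstacle problem for the $p$-Laplacian. Assume that $u,\psi\in C(\overline{\Omega_T})$, that $u=\psi$ on $\partial\Omega\times[0,T]$, and that*

$$\nabla u,\ \nabla\psi,\ \nabla\psi_t\in L^p(\Omega_T),\qquad\psi_t\in L^2(\Omega_T).$$

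*Then $u_t\in L^2(\Omega\times(t_1,t_2))$ for $0<t_1<t_2<T$. In particular, $u_t\in L^2_{\rm loc}$ under the hypotheses of [12].*

### Method

We work with the truncated increments $(u(x,t)-u(x,s)-k(t-s))_+$. For $k\ge L$ they are subsolutions, an observation familiar from linear problems (cf. [15]). However, the resulting De Giorgi estimate degenerates as $h=t-s\to0$.

The additional ingredient is elementary. If the average slope of $u(x,\cdot)$ on $[s,t]$ exceeds $k$ and $s<r<t$, then it exceeds $k$ on $[s,r]$ or on $[r,t]$. Consequently the truncated energies control the differences of the gradients at all three times. This yields a differential inequality in $h$ that compares short increments with long ones. Together the two estimates give a De Giorgi iteration that is uniform in $h$.

## 2. Preliminaries

In Sections 2–6, $C$ depends only on $n,p,\Lambda$, and $C_\varepsilon$ may also depend on $\varepsilon\in(0,1)$. Put

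$$
q=\min\{p,2\},\qquad V(\xi)=|\xi|^{(p-2)/2}\xi,\qquad\Phi_\xi(\delta)=(|\xi|+\delta)^{p-2}\delta^2 ,
$$

with $V(0)=0$ and $\Phi_\xi(0)=0$. We use the standard equivalences (see, for example, [5])

$$
|V(\xi)-V(\xi')|^2\asymp\Phi_\xi(|\xi-\xi'|)\asymp(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi').\tag{2.1}
$$

The first inequality below is Young's inequality for the shifted functions of [5].

**Lemma 5.** *For $\delta\ge0$,*

$$
|A(x,\xi)-A(x,\xi')|\,\delta\le\varepsilon|V(\xi)-V(\xi')|^2+C_\varepsilon\Phi_\xi(\delta),\tag{2.2}
$$

$$
|\xi|^{p-1}|\xi-\xi'|\le C|\xi|^{p/2}|V(\xi)-V(\xi')|+C|V(\xi)-V(\xi')|^2.\tag{2.3}
$$

*If $\eta=\zeta^p$, where $0\le\zeta\le1$ and $|\nabla\zeta|\le C/d$, then for $0\le f\le1$,*

$$
|A(x,\xi)-A(x,\xi')|\,f|\nabla\eta|\le\varepsilon\eta|V(\xi)-V(\xi')|^2+\varepsilon\eta f^2|\xi|^p+C_\varepsilon d^{-p}f^q.\tag{2.4}
$$

*Proof.* We may assume $\tau=|\xi-\xi'|>0$. The left side of (2.2) is at most $C\delta\Phi_\xi(\tau)/\tau$. If $\delta\le\varepsilon\tau$, this is at most $C\varepsilon\Phi_\xi(\tau)$. Otherwise, since $\Phi_\xi(\tau)/\tau$ increases with $\tau$, it is at most $C\varepsilon\Phi_\xi(\delta/\varepsilon)\le C_\varepsilon\Phi_\xi(\delta)$. Renaming $\varepsilon$ gives (2.2).

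By (2.1), the left side of (2.3) is bounded by the first term on the right if $\tau\le|\xi|$, and by the second if $\tau>|\xi|$.

For (2.4) we may assume $\zeta>0$. Apply (2.2) with $\delta=f|\nabla\eta|/\eta\le Cf/(d\zeta)$. If $p\le2$, then $\eta\Phi_\xi(\delta)\le\eta\delta^p\le Cd^{-p}f^p$. If $p>2$, then for every $\varepsilon'>0$,

$$
\eta\Phi_\xi(\delta)\le Cd^{-p}f^p+Cd^{-2}f^2(\zeta|\xi|)^{p-2}\le\varepsilon'\eta f^2|\xi|^p+C_{\varepsilon'}d^{-p}f^2 .
$$

Choose $\varepsilon'$ small in terms of $\varepsilon$. ∎

**Lemma 6 (chain rule).** *Let $B\subset\mathbb R^n$ be open and $J$ an open interval. Suppose that $z\in C(B\times J)$, $\nabla z\in L^p_{\rm loc}$, and $\partial_tz-\operatorname{div}b=\lambda$, where $b\in L^{p/(p-1)}_{\rm loc}$ and $\lambda$ is a signed Radon measure. Let $G\in C^1(\mathbb R)$ have Lipschitz derivative, and let $\phi\in C_c(B)\cap W^{1,p}(B)$ and $\theta\in C^1(J)$. Then, for all $t_1<t_2$ in $J$,*

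$$
\Big[\int_B\theta\phi\,G(z)\,dx\Big]_{t_1}^{t_2}
=\int_{t_1}^{t_2}\!\!\int_B\big(\theta'\phi\,G(z)-\theta\,b\cdot\nabla(\phi G'(z))\big)
+\int_{B\times(t_1,t_2)}\theta\phi\,G'(z)\,d\lambda .
$$

*Proof.* First let $\theta$ have compact support. Mollify the equation in space and time, multiply by $\theta\phi G'(z_\varepsilon)$, and integrate over $B\times J$. On the relevant compact set, $\phi G'(z_\varepsilon)$ converges uniformly. Its gradient is bounded in $L^p$ and hence converges weakly. Also $b_\varepsilon\to b$ strongly in $L^{p/(p-1)}$, and $\lambda_\varepsilon\to\lambda$ weakly as measures, with locally bounded mass. In the limit, the right side of the identity, taken over $B\times J$, equals zero.

For general $\theta$, apply this to $\theta$ times smooth cutoffs that approximate $\mathbf 1_{(t_1,t_2)}$ from inside. Continuity of $z$ gives the boundary terms, and dominated convergence gives the others. ∎

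## 3. Estimates for time increments

Both halves of Theorem 1 follow from the next statement, which we prove in this section and the next.

**Proposition 7.** *Let $Q_1=B_1\times(-1,0)$. Let $U\in C(Q_1)$ satisfy $0\le U\le1$, $\nabla U\in L^p(Q_1)$, and*

$$U_t-\operatorname{div}A(x,\nabla U)=\mu-\nu,$$

*where $\mu,\nu$ are finite nonnegative measures. Suppose that, for some $L\ge0$ and all $-1<s<t<0$,*

$$
U(x,t)-U(x,s)\le L(t-s)\quad\text{whenever }(x,t)\in\operatorname{supp}\mu\ \text{ or }\ (x,s)\in\operatorname{supp}\nu .\tag{3.1}
$$

*Then $U_t\le L+C$ in $B_{1/2}\times(-\frac12,0)$.*

For $k\ge L$ and $s<t$, define

$$
f_k(x,s,t)=\big(U(x,t)-U(x,s)-k(t-s)\big)_+\in[0,1],
$$

$$
I_\gamma(k,\rho,h)=\int_{-\rho}^{-h}\!\int_{B_\rho}f_k(x,s,s+h)^\gamma\,dx\,ds ,
$$

with $I_\gamma=0$ if $h\ge\rho$. Put $m=3+3/n$.

**Lemma 8.** *Let $k\ge L$, $\frac12\le\rho'<\rho\le1$ and $d=\rho-\rho'$. Set*

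$$Z(h)=d^{-p}\sup_{0<\sigma\le h}I_q(k,\rho,\sigma).$$

*Then, for $0<h\le H\le1$,*

$$
I_m(k,\rho',h)\le CZ(h)^{1+1/n},\tag{3.2}
$$

$$
\frac{I_2(k,\rho',h)}{h^2}\le\frac{I_2(k,\rho,H)}{H^2}+C\int_h^H\frac{Z(\tau)}{\tau^2}\,d\tau .\tag{3.3}
$$

*Proof.* Choose $\zeta\in C_c^\infty(B_\rho)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{\rho'}$ and $|\nabla\zeta|\le C/d$. Put $\eta=\zeta^p$. Choose a smooth **nondecreasing** function $\theta$ with $\theta=0$ on $(-\infty,-\rho+d/2]$, $\theta=1$ on $[-\rho',\infty)$ and $\theta'\le C/d$.

Suppressing $x$, write $f=f_k$ and

$$
\xi(s)=\nabla U(x,s),\qquad a(s)=A(x,\xi(s)),\qquad W(s)=V(\xi(s)),
$$

$$
e(s,t)=\mathbf 1_{\{f(s,t)>0\}}|W(t)-W(s)|^2 .
$$

For a function $g$ of $x$ and three times $s<r<t$, let

$$
\langle g\rangle_h=\int_{-1}^{-h}\theta(s)\,\frac1h\int_s^{s+h}\!\int_{B_1}g(x,s,r,s+h)\,dx\,dr\,ds .
$$

Thus $t=s+h$ inside these brackets. When its arguments are omitted, $f$ means $f(s,t)$. Define

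$$
\begin{aligned}
E(h)&=\sup_{-1<s<-h}\theta(s)\int\eta f(s,s+h)^2dx+\langle\eta\,e(s,t)\rangle_h\\
&\qquad+\int_{B_1\times(-1,-h)}\theta(s)\,\eta\,f(s,s+h)\,d\mu(x,s),\\
P(h)&=\big\langle\eta f^2(|\xi(s)|^p+|\xi(t)|^p)\big\rangle_h ,
\end{aligned}
$$

and $E^*(h)=\sup_{0<\sigma\le h}E(\sigma)$. These quantities are finite, because $\nabla U\in L^p(Q_1)$ and $\mu$ is finite. We use $f^2\le f^q$ and $1\le d^{-1}\le d^{-p}$ without comment.

**Step 1: the energy of an increment.** The function $z(x,s)=U(x,s+h)-U(x,s)-kh$ satisfies

$$
\partial_sz-\operatorname{div}\big(a(s+h)-a(s)\big)=\mu^h-\nu^h-\mu+\nu ,
$$

where $\mu^h,\nu^h$ are the corresponding time translates. By (3.1), $z_+$ vanishes on the supports of $\mu^h$ and $\nu$. Hence $z_+$ times the right side is at most $-z_+\mu$.

Apply Lemma 6 with $G(z)=z_+^2/2$ and $\phi=\eta$, from a time at which $\theta=0$ to an arbitrary later time. By (2.1),

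$$
E(h)\le CZ(h)+C\big\langle|a(t)-a(s)|\,f|\nabla\eta|\big\rangle_h .
$$

Use (2.4) on $\{f>0\}$ and absorb its first term. This gives

$$
E(h)\le\varepsilon P(h)+C_\varepsilon Z(h).\tag{3.4}
$$

**Step 2: intermediate times.** Put

$$
D=\mathbf 1_{\{f(s,t)>0\}}\big(|W(t)-W(r)|+|W(r)-W(s)|\big),
$$

$$
N(h)=\frac1h\int_{-1}^{-h}\theta(s)\int_{B_1\times(s,s+h)}\eta(x)f(x,s,s+h)\,d\mu(x,r)\,ds .
$$

We claim that

$$
\langle\eta D^2\rangle_h+N(h)\le CE^*(h).\tag{3.5}
$$

If $f(s,t)>0$ and $s<r<t$, then $f(s,r)>0$ or $f(r,t)>0$. The triangle inequality therefore gives

$$
D^2\le C\big(e(s,t)+e(s,r)+e(r,t)\big).
$$

Fix $\sigma=r-s\in(0,h)$, multiply by $\theta(s)\eta$, and integrate in $x$ and $s$. The integrals of the three terms are at most $E(h)$, $E(\sigma)$ and $E(h-\sigma)$, respectively. For the last one we use $\theta(s)\le\theta(r)$. Averaging in $\sigma$ bounds the first term of (3.5).

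If $(x,r)\in\operatorname{supp}\mu$, then $U(x,r)-U(x,s)\le k(r-s)$ by (3.1). Hence $\theta(s)f(s,t)\le\theta(r)f(r,t)$ at such points. By Fubini's theorem, with $\sigma=s+h-r$,

$$
N(h)\le\frac1h\int_0^h\int_{B_1\times(-1,-\sigma)}\theta(r)\,\eta\,f(r,r+\sigma)\,d\mu(x,r)\,d\sigma\le E^*(h).
$$

This proves (3.5).

**Step 3: the weighted gradient.** For almost every $s$, with $t=s+h$, the function $\phi=\eta f(\cdot,s,t)^2$ belongs to $C_c(B_1)\cap W^{1,p}(B_1)$. Apply Lemma 6 to $U$ on $(s,t)$, with this $\phi$, with $G(U)=U^2/2$, and with time weight $1$. The left side is nonnegative, since $U(t)>U(s)\ge0$ where $\phi>0$. As $0\le U\le1$, we obtain

$$
\int_s^t\!\!\int\phi\,a(r)\cdot\xi(r)\,dx\,dr\le\int_s^t\!\!\int|a(r)||\nabla\phi|\,dx\,dr+\int_{B_1\times(s,t)}\phi\,d\mu .
$$

Multiply by $\theta(s)/h$ and integrate in $s$:

$$
\langle\eta f^2|\xi(r)|^p\rangle_h\le C\big\langle|\xi(r)|^{p-1}(\eta f|\nabla f|+f^2|\nabla\eta|)\big\rangle_h+CN(h).
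$$

We have $|\nabla f|\le|\xi(t)-\xi(r)|+|\xi(s)-\xi(r)|$. Thus (2.3) and $f\le1$ give

$$
f|\xi(r)|^{p-1}|\nabla f|\le Cf|\xi(r)|^{p/2}D+CD^2\le\varepsilon f^2|\xi(r)|^p+C_\varepsilon D^2 .
$$

Young's inequality also gives

$$f^2|\xi(r)|^{p-1}|\nabla\eta|\le\varepsilon\eta f^2|\xi(r)|^p+C_\varepsilon d^{-p}f^2\mathbf 1_{B_\rho}.$$

After absorption, (3.5) yields $\langle\eta f^2|\xi(r)|^p\rangle_h\le CE^*(h)+CZ(h)$.

Since $|W|^2=|\xi|^p$, on $\{f>0\}$ we have $|\xi(s)|^p+|\xi(t)|^p\le4|\xi(r)|^p+2D^2$. Therefore

$$P(h)\le CE^*(h)+CZ(h).$$

Insert this in (3.4) for each increment $\sigma\le h$, take the supremum over $\sigma$, and choose $\varepsilon$ small. Since $E^*$ is finite and both $E^*$ and $Z$ are nondecreasing, we conclude that

$$
E^*(h)+P(h)+\langle\eta D^2\rangle_h+N(h)\le CZ(h).\tag{3.6}
$$

**Step 4: proof of (3.2).** Let $g(x,s)=\theta(s)\eta(x)f(x,s,s+h)^3$. By (3.6) and $|\xi|\le1+|\xi|^p$,

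$$
\sup_s\int g\,dx\le CZ(h),\qquad\iint|\nabla g|\,dx\,ds\le CP(h)+CZ(h)\le CZ(h).
$$

On almost every time slice, the inequalities of Hölder and Sobolev give

$$\int g^{1+1/n}dx\le C\Big(\int g\,dx\Big)^{1/n}\int|\nabla g|\,dx .$$

Integration in $s$ proves (3.2).

**Step 5: proof of (3.3).** Let $Y(h)=\langle\eta f^2\rangle_h$. This function is continuous on $(0,1]$, and

$$I_2(k,\rho',h)\le Y(h)\le I_2(k,\rho,h).$$

Fix a time $t$ with $U(\cdot,t)\in W^{1,p}(B_1)$. For $s<t$, the function $z(x,s)=U(x,t)-U(x,s)-k(t-s)$ satisfies

$$\partial_sz+\operatorname{div}a(s)=k-\mu+\nu .$$

By (3.1), $z_+\nu=0$. Let $0<h_1<h_2\le1$ and apply Lemma 6 with $G=z_+^2/2$ and $\phi=\eta$ between $t-h_2$ and $t-h_1$. Terms with $s\le-1$ are read as zero, since $\theta$ vanishes near $-1$. Discard the nonpositive term containing $\mu$ and integrate in $t$. The result is

$$
\frac{Y(h_1)-Y(h_2)}2\le\int_{h_1}^{h_2}\Big(CZ(h)+\big\langle a(s)\cdot\nabla(\eta f)+k\eta f\big\rangle_h\Big)dh .\tag{3.7}
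$$

Next apply Lemma 6 to $U$ on $(s,t)$, where $t=s+h$, with $G(U)=U$, $\phi=\eta f(\cdot,s,t)$ and time weight $1$. Note that $f\,(U(t)-U(s))=f^2+khf$. Multiplying by $\theta(s)/h$ and integrating in $s$ gives

$$
\frac{Y(h)}h+\langle k\eta f\rangle_h\le-\langle a(r)\cdot\nabla(\eta f)\rangle_h+N(h).\tag{3.8}
$$

On $\{f>0\}$, use (2.2) with $\xi=\xi(s)$, $\xi'=\xi(r)$ and $\delta=|\xi(t)-\xi(s)|$. Together with (2.1), it gives $|a(s)-a(r)||\nabla f|\le CD^2$. By (2.4) and (3.6), it follows that

$$
\big\langle|a(s)-a(r)|\,|\nabla(\eta f)|\big\rangle_h\le C\langle\eta D^2\rangle_h+CP(h)+CZ(h)\le CZ(h).
$$

Substituting (3.8) in (3.7), and using this bound and $N\le CZ$, we find

$$
Y(h_2)-Y(h_1)\ge\int_{h_1}^{h_2}\Big(\frac{2Y(h)}h-CZ(h)\Big)dh .
$$

Thus $Y'\ge2Y/h-CZ$ in distributions, or equivalently $(h^{-2}Y)'\ge-Ch^{-2}Z$. Integration from $h$ to $H$ proves (3.3). ∎

## 4. Proof of Proposition 7

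Define

$$y(k,\rho)=\sup_{0<h\le1}h^{-2}I_2(k,\rho,h).$$

This is nonincreasing in $k$ and nondecreasing in $\rho$. We must show that $y(L+C,\frac12)=0$.

For an increment of length $h$ and $\delta>0$, we have $f_k>\delta h$ wherever $f_{k+\delta}>0$. Since $q\le2<m$, this implies

$$
f_{k+\delta}^q\le(\delta h)^{q-2}f_k^2,\qquad f_{k+\delta}^2\le(\delta h)^{2-m}f_k^m .\tag{4.1}
$$

**Step 1: $y(L,\frac78)\le C$.** Let $\gamma=(q-1)/2>0$. Suppose that $I_2(L,\rho,h)\le Ch^\alpha$ for all $h\in(0,1]$, for some $\alpha\in[0,2]$. This holds with $\alpha=0$ and $\rho=1$.

By Hölder's inequality, $Z(h)\le Cd^{-p}h^{q\alpha/2}$. Put $\alpha'=\min\{2,\alpha+\gamma\}$ and apply (3.3) with $H=1$, where its first term vanishes:

$$
h^{-\alpha'}I_2(L,\rho-d,h)\le Cd^{-p}h^{2-\alpha'}\int_h^1\tau^{q\alpha/2-2}d\tau\le Cd^{-p}\int_0^1\tau^{q\alpha/2-\alpha'}d\tau .
$$

The last integral is at most $1/\gamma$, because

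$$\alpha'-q\alpha/2\le\gamma+2-q=1-\gamma .$$

We may therefore replace $(\alpha,\rho)$ by $(\alpha',\rho-d)$. After $\ell=\lceil2/\gamma\rceil$ steps with $d=1/(8\ell)$, we reach $\alpha=2$ and $\rho=\frac78$.

**Step 2: smallness at a high level.** Let $K\ge1$. Use Lemma 8 at level $L+K$ with radii $\frac34$ and $\frac78$. By (4.1) and Step 1, $Z(h)\le Ch^q$. Since $0\le U\le1$, the function $f_{L+K}$ vanishes for increments $h\ge1/K$. Hence (3.3) with $H=1/K$ gives

$$
y(L+K,\tfrac34)\le C\int_0^{1/K}\tau^{q-2}d\tau\le CK^{1-q}.\tag{4.2}
$$

**Step 3: a superlinear recursion.** Let $k\ge L$, $\delta>0$ and $\frac12\le\rho-2\delta<\rho\le1$. Assume that $y:=y(k,\rho)\le1$. We use Lemma 8 twice:

* at level $k+\delta$, with radii $\rho-\delta$ and $\rho$;
* at level $k+2\delta$, with radii $\rho-2\delta$ and $\rho-\delta$.

In both cases (4.1) gives $Z(h)\le\delta^{-p-1}h^qy$. Put $\beta=m+2(p+1)$. The first application, with (4.1) and (3.2), gives

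$$
\frac{I_2(k+2\delta,\rho-\delta,h)}{h^2}\le\delta^{2-m}h^{-m}I_m(k+\delta,\rho-\delta,h)\le C\delta^{-\beta}h^{-m}y^{1+1/n}.\tag{4.3}
$$

Fix $H\in(0,1]$. For $h\ge H$, use (4.3). For $h<H$, use (3.3) from the second application, and estimate its first term by (4.3) at $H$. We obtain

$$
y(k+2\delta,\rho-2\delta)\le C\delta^{-\beta}\big(H^{-m}y^{1+1/n}+H^{q-1}y\big).
$$

If $y>0$, choose $H=y^{1/(2mn)}$. With $\kappa=(q-1)/(2mn)>0$, this yields

$$
y(k+2\delta,\rho-2\delta)\le C\delta^{-\beta}y(k,\rho)^{1+\kappa}.\tag{4.4}
$$

If $y=0$, (4.4) follows from monotonicity.

**Step 4: iteration.** We finish with De Giorgi's iteration [3]. Put

$$
\delta_j=2^{-j-4},\quad k_0=L+K,\quad\rho_0=\tfrac34,\quad k_{j+1}=k_j+2\delta_j,\quad\rho_{j+1}=\rho_j-2\delta_j .
$$

Then $k_j\uparrow L+K+\frac14$ and $\rho_j\downarrow\frac12$. Let $y_j=y(k_j,\rho_j)$ and $b=2^\beta$. As long as $y_j\le1$, (4.4) gives $y_{j+1}\le C_0b^jy_j^{1+\kappa}$, where $C_0=C_0(n,p,\Lambda)\ge1$.

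By (4.2), we can choose $K=K(n,p,\Lambda)$ so that $y_0\le C_0^{-1/\kappa}b^{-1/\kappa^2}$. Induction gives $y_j\le b^{-j/\kappa}y_0\to0$. Therefore $y(L+K+\frac14,\frac12)=0$. By continuity,

$$
U(x,t)-U(x,s)\le(L+K+\tfrac14)(t-s)\qquad\text{for }x\in B_{1/2},\ -\tfrac12<s<t<0 .
$$

This proves Proposition 7. ∎

## 5. Proof of Theorem 1

We may assume $M>0$. Set

$$
\tau=\min\{S/2,\ (R/2)^pM^{2-p}\},\qquad r=(\tau M^{p-2})^{1/p}\le R/2 .
$$

For $(x_1,t_1)\in\frac12Q$, the cylinder $B_r(x_1)\times(t_1-\tau,t_1)$ lies in $Q$. Define

$$
U(x,t)=\frac{u(x_1+rx,t_1+\tau t)-\inf_Qu}{M},\qquad
\tilde A(x,\xi)=\Big(\frac rM\Big)^{p-1}A\Big(x_1+rx,\frac Mr\xi\Big).
$$

The field $\tilde A$ satisfies (1.1) with the same $\Lambda$. Moreover, $0\le U\le1$, $\nabla U\in L^p(Q_1)$, and $U_t-\operatorname{div}\tilde A(x,\nabla U)$ is a finite nonnegative measure $\tilde\mu$ supported in the rescaled contact set.

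Suppose that $\psi_t\le L$. If $s<t$ and $(x,t)\in\Xi$, then

$$u(x,t)-u(x,s)\le\psi(x,t)-\psi(x,s)\le L(t-s).$$

So Proposition 7 applies to $U$, with $\mu=\tilde\mu$, $\nu=0$ and $\tau L/M$ in place of $L$.

Suppose instead that $-\psi_t\le L$. If $s<t$ and $(x,s)\in\Xi$, then

$$u(x,s)-u(x,t)\le\psi(x,s)-\psi(x,t)\le L(t-s).$$

So Proposition 7 applies to $1-U$, with the field $-\tilde A(x,-\xi)$, with $\mu=0$, $\nu=\tilde\mu$, and again with $\tau L/M$ in place of $L$.

Scaling back, we obtain $u_t\le L+CM/\tau$ in the first case and $-u_t\le L+CM/\tau$ in the second, in $B_{r/2}(x_1)\times(t_1-\tau/2,t_1)$. These open cylinders cover $\frac12Q$, and

$$M/\tau\le C\big(M/S+M^{p-1}/R^p\big).$$

This proves both estimates.

If $\psi_t\in L^\infty_{\rm loc}$, then $u-\psi$ is nonnegative and locally Lipschitz in $t$. Its time derivative vanishes at every zero at which it exists, so $u_t=\psi_t$ a.e. in $\Xi$. In $\Omega_T\setminus\Xi$ the equation holds by definition. ∎

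## 6. Proof of Theorem 3

We use the existence theorem of Korte, Kuusi and Siljander [8]; see also [14, Section 3] for the degenerate $p$-Laplacian. It states that if $p>2n/(n+2)$ and $\varphi\in C(\overline Q)$, then there is a smallest weak supersolution $w\ge\varphi$ in $Q$. This function is continuous and is a weak solution in $\{w>\varphi\}$.

Fix $h_0>0$. By concavity there are $c,L\ge0$ such that $\omega(h)\le c+Lh$ for all $h\ge0$, with equality at $h_0$. Define

$$
\tilde\psi(x,t)=\min_{t_0-S\le s\le t}\big(\psi(x,s)+L(t-s)\big).
$$

Then $\tilde\psi\in C(\overline Q)$, $\psi-c\le\tilde\psi\le\psi$ and $\tilde\psi_t\le L$.

Choose a continuous function $0\le\chi\le1$ that equals $1$ on $\frac34Q$ and vanishes near the parabolic boundary of $Q$. Put $\varphi=\chi\tilde\psi+(1-\chi)u$, and let $w$ be the smallest supersolution above $\varphi$. Since $u$ is a supersolution above $\varphi$,

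$$\psi-c\le\varphi\le w\le u .$$

In particular, $w=u$ near the parabolic boundary.

The function $(u-w-c)_+$ vanishes near that boundary and on $\Xi$. Apply Lemma 6 to $z=u-w-c$, with $G=z_+^2/2$ and with $\phi=1$ on the spatial support of $z_+$. Since $A$ is monotone and $w$ is a supersolution, $\int z_+^2\,dx$ is nonincreasing in time. It is initially zero, so $u\le w+c$. The same argument with $z=\inf_Qu-w$ gives $w\ge\inf_Qu$. Hence $\operatorname{osc}_Qw\le M$.

In $\frac34Q$, the function $w$ solves the obstacle problem with obstacle $\tilde\psi$. Apply Theorem 1 to $w$ in slight backward time translates of $\frac12Q$. This gives $w_t\le L+K$ in $\frac14Q$, where $K=C(M/S+M^{p-1}/R^p)$. For points of $\frac14Q$ with $t-s=h_0$, we conclude that

$$
u(x,t)-u(x,s)\le c+w(x,t)-w(x,s)\le c+(L+K)h_0=\omega(h_0)+Kh_0 .
$$

For the opposite inequality, repeat the argument with

$$\tilde\psi(x,t)=\min_{t\le s\le t_0}\big(\psi(x,s)+L(s-t)\big),$$

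which satisfies $\psi-c\le\tilde\psi\le\psi$ and $-\tilde\psi_t\le L$. Since $h_0$ was arbitrary, the theorem follows. ∎

## 7. Proof of Proposition 4

Put $z=u-\psi\ge0$ and $a=|\nabla u|^{p-2}\nabla u$. Then

$$z_t-\operatorname{div}a+\psi_t=\mu\ge0,\qquad\operatorname{supp}\mu\subset\{z=0\}.$$

Write $\delta_\sigma g(t)=g(t)-g(t-\sigma)$. Let $\theta\in C_c^\infty(0,T)$ with $0\le\theta\le1$, and let $h>0$ be small. In this section constants may depend on $u,\psi,\theta$ and $\Omega_T$, but not on $h$ or $\sigma$.

The functions $z_\varepsilon=(z-\varepsilon)_+$ vanish near the lateral boundary. They converge to $z$ uniformly, and their gradients converge in $L^p$. Apply Lemma 6 with $G(z)=(z-\varepsilon)_+^2/2$ and let $\varepsilon\to0$:

$$
-\frac12\iint\theta'z^2+\iint\theta\,(a\cdot\nabla z+\psi_tz)=0.\tag{7.1}
$$

Next test the equation with the nonnegative function $\theta(t)\int_0^hz_\varepsilon(x,t-\sigma)\,d\sigma$. It is admissible by mollification, since it is continuous and compactly supported, with bounded time derivative and gradient in $L^p$. Letting $\varepsilon\to0$ and writing $F=\int_0^hz(x,t-\sigma)\,d\sigma$, we get

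$$
-\iint z\,(\theta'F+\theta\,\delta_hz)+\iint\theta\,(a\cdot\nabla F+\psi_tF)\ge0.\tag{7.2}
$$

Subtract (7.2) from $h$ times (7.1), and use

$$
2z\,\delta_hz=(\delta_hz)^2+\delta_h(z^2),\qquad
\iint\theta\,\delta_h(z^2)=-\iint\theta'\int_0^hz(x,t-\sigma)^2d\sigma .
$$

This gives

$$
\frac12\iint\theta(\delta_hz)^2\le\int_0^h\!\iint\Big(\frac12\theta'(\delta_\sigma z)^2-\theta\,a\cdot\nabla\delta_\sigma z-\theta\,\psi_t\,\delta_\sigma z\Big)dx\,dt\,d\sigma .\tag{7.3}
$$

By convexity, $a\cdot\nabla\delta_\sigma u\ge\frac1p\delta_\sigma(|\nabla u|^p)$. Moving the difference onto $\theta$, and using Hölder's inequality for the term containing $\psi$, we find

$$
-\iint\theta\,a\cdot\nabla\delta_\sigma z\le\frac\sigma p\|\theta'\|_\infty\|\nabla u\|_p^p+\sigma\|\nabla u\|_p^{p-1}\|\nabla\psi_t\|_p\le C\sigma .
$$

Since $z$ is bounded, (7.3) first gives $\iint\theta(\delta_hz)^2\le Ch$ for every such cutoff. Applying this with a cutoff equal to $1$ on $\operatorname{supp}\theta$ gives $\iint|\theta'|(\delta_\sigma z)^2\le C\sigma$.

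Now let $X(h)=\sup_{0<\sigma\le h}\iint\theta(\delta_\sigma z)^2$. Returning to (7.3), we obtain

$$X(h)\le Ch^2+2h\|\psi_t\|_2\,X(h)^{1/2}.$$

Hence $X(h)\le Ch^2$. Choosing $\theta=1$ on $[t_1,t_2]$ shows that $z_t\in L^2(\Omega\times(t_1,t_2))$, and the same follows for $u_t=z_t+\psi_t$. ∎
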